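\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\K{\mathcal K}
\def\M{\mathcal M}
\def\vep{\varepsilon}
\def\crit{2_m^\star}

\title[A supercritical polyharmonic problem for every $\alpha$]{Nonradial positive solutions of a supercritical polyharmonic problem for every variable exponent $\crit+|x|^\alpha$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J40, 35B33, 35B06, 35B09}
\keywords{supercritical problem; variable exponent; polyharmonic operator; symmetry breaking}

\begin{document}

\begin{abstract}
The Dirichlet problem for $(-\Delta)^m u=u^{\crit+|x|^\alpha-1}$ in the unit ball of $\R^n$, where $\crit=2n/(n-2m)$, is known to have a positive radial solution when $0<\alpha\le n-2m$. We prove that in every dimension $n\ge n_0(m)$ it has nonradial positive solutions for every $\alpha>0$. For bounded $\alpha$ their number tends to infinity with $n$. In every dimension $n>2m$ and for all large $\alpha$, we prove that positive solutions exist and that none of them is radial. This last result also holds for the exponents $q_0+b|x|^\alpha$ with arbitrary $q_0\ge\crit$ and $b>0$. For $q_0>\crit$ the Sobolev embedding fails even on radial functions.
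\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be the unit ball of $\R^n$, let $1\le m<n/2$, and put $\crit=2n/(n-2m)$. Pohozaev's identity shows that the Dirichlet problem for $(-\Delta)^mu=u^{q-1}$ in $B$ has no positive solution if $q$ is a constant with $q\ge\crit$; see \cite{PS} and \cite[Chapter 7]{GGS}. Do \'O, Ruf and Ubilla \cite{DRU} discovered that a variable exponent can overcome this obstruction. For $m=1$ and $0<\alpha<\min\{n/2,n-2\}$ they solved
\begin{equation}\label{P}
\left\{
\begin{aligned}
(-\Delta)^m u&=u^{\crit+|x|^\alpha-1}&&\text{in }B,\\
u&>0&&\text{in }B,\\
\partial_r^ju&=0&&\text{on }\partial B,\quad j=0,\dots,m-1,
\end{aligned}
\right.
\end{equation}
by means of a supercritical Sobolev inequality for radial functions. Ng\^o and Nguyen \cite{NN} extended the inequality to all orders and found a radial solution of \eqref{P} whenever $0<\alpha\le n-2m$. Related results concern radial nodal solutions \cite{CLL}, the $k$-Hessian operator \cite{OU}, and spherically symmetric manifolds \cite{DLP}.

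All these existence theorems produce radial solutions, and all impose an upper bound on $\alpha$. Radial symmetry is needed because the energy is not finite on the whole of $H^m_0(B)$. The bound on $\alpha$ is needed to bring the energy below that of a concentrating bubble. This leaves two questions. Is \eqref{P} solvable for large $\alpha$? Does it have nonradial solutions, as expected in \cite{NN}? We answer both, for every order $m\ge1$. As far as we know, the answers are new also for $m=1$.

To state the results, we agree that solutions belong to $C^{2m}(\overline B)$. Two solutions are called congruent if they differ by an orthogonal change of variables. Our first main result has no restriction on $\alpha$.

\begin{theorem}\label{T1}
For every $m\ge1$ there is $n_0(m)$ with the following property. If $n\ge n_0(m)$, then for every $\alpha>0$ problem \eqref{P} has at least $3m-1$ pairwise non-congruent nonradial solutions.
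\end{theorem}

When $\alpha$ stays bounded there are many more.

\begin{theorem}\label{T2}
Given integers $m,k\ge1$ and a number $\alpha_1>0$, there is $n_1$ such that \eqref{P} has at least $k$ pairwise non-congruent nonradial solutions whenever $n\ge n_1$ and $0<\alpha\le\alpha_1$.
\end{theorem}

The next two theorems hold in all dimensions, and for the more general problem
\begin{equation}\label{Q}
\left\{
\begin{aligned}
(-\Delta)^m u&=u^{q(x)-1},\quad u>0&&\text{in }B,\\
\partial_r^ju&=0&&\text{on }\partial B,\quad j=0,\dots,m-1,
\end{aligned}
\right.
\qquad q(x)=q_0+b|x|^\alpha .
\end{equation}
The first shows that radial functions cannot give the existence statement of Theorem \ref{T1}.

\begin{theorem}\label{T3}
Let $1\le m<n/2$, $q_0\ge\crit$ and $b>0$. For all sufficiently large $\alpha$, problem \eqref{Q} has no radial solution.
\end{theorem}

Positive solutions nevertheless exist in the same range.

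\begin{theorem}\label{T4}
Let $1\le m<n/2$, $q_0\ge\crit$ and $b>0$. For all sufficiently large $\alpha$, problem \eqref{Q} has a nonradial solution $u_\alpha$. As $\alpha\to\infty$, we have $\max u_\alpha\to\infty$ while $u_\alpha\to0$ locally uniformly in $B$.
\end{theorem}

In Theorem \ref{T4} the number $q_0$ may be arbitrarily large and $b$ arbitrarily small. Thus the exponent need not be critical at the origin, and every constant exponent excluded by Pohozaev's identity is a uniform limit of exponents for which the problem is solvable. We do not compute $n_0(m)$. For $n<n_0(m)$ our results leave open a bounded interval of values $\alpha>n-2m$.

Let us describe the proof and its sources. We work with functions that are invariant under $O(n-N+1)\times O(N-1)$ and decrease with the angle from $\R^{n-N+1}$. Away from the origin they behave like functions of $N$ variables. Cones of monotone functions were used for supercritical second order problems by Serra and Tilli \cite{ST}. Their angular versions are due to Boscaggin, Colasuonno, Noris and Weth \cite{BCNW} and to Cowan and Moameni \cite{CM}; see also \cite{GG}. These works rely on the maximum principle. We reach all orders by observing that Boggio's Green function is a superposition of Poisson kernels.

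The origin can still absorb a bubble, and for large $\alpha$ our solutions have far more energy than a bubble. We therefore truncate the nonlinearity outside an annulus, following the penalization method of del Pino and Felmer \cite{DF}. The main task is to show that the truncation is never active. For large $\alpha$ the solution has height about $\alpha^\gamma$ near $\partial B$, where $\gamma=2m/(q_0+b-2)$, and size about $\alpha^{\gamma+m-N}$ in the interior. So $N$ must be large enough for the interior values to be small, and small enough for the problem in $N$ variables to be subcritical. This gives the window
\begin{equation}\label{window}
m+\gamma<N<2m+2\gamma .
\end{equation}
Uniformity in $\alpha$ comes from the fact that $\crit-2=O(1/n)$, which makes losses of size $C^n$ harmless. Finally, symmetry breaking is detected by a second variation, as Smets, Su and Willem \cite{SSW} did for the H\'enon equation.

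The contents of the paper are as follows.

\tableofcontents

\section{Preliminaries}

We write
\[
r=|x|,\qquad d=1-|x|^2,\qquad a=\frac{n-2m}2,\qquad q_1=q_0+b,\qquad\gamma=\frac{2m}{q_1-2}.
\]
\emph{Integrals over subsets of $B$, and their measures, are taken with respect to $dx/|B|$.} The operator $\nabla^m$ is $\Delta^{m/2}$ for even $m$ and $\nabla\Delta^{(m-1)/2}$ for odd $m$, and $D^j$ is the full tensor of derivatives of order $j$. On $H^m_0(B)$ we use the norm
\[
\|u\|^2=\int_B|\nabla^mu|^2=\int_B|D^mu|^2
\]
and the associated scalar product $\langle\cdot,\cdot\rangle$.

\subsection{Useful inequalities}

\begin{lemma}\label{Hardy}
There is $C=C(m)$ such that, for all $u\in H^m_0(B)$,
\[
n^{2m}\int_B\frac{u^2}{r^{2m}}+\int_B\frac{u^2}{d^{2m}}+\sum_{j=0}^m\int_B\frac{|D^ju|^2}{r^{2(m-j)}}\le C\|u\|^2 .
\]
\end{lemma}

\begin{proof}
For $f\in C_0^\infty(B)$ and $1\le j\le m$, an integration by parts in $r$ gives
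\[
\int_B\frac{f^2}{r^{2j}}\le\frac4{(n-2j)^2}\int_B\frac{|\nabla f|^2}{r^{2j-2}},\qquad
\int_B\frac{f^2}{(1-r)^{2j}}\le4\int_B\frac{|\nabla f|^2}{(1-r)^{2j-2}} .
\]
In the second inequality, the term from the derivative of $r^{n-1}$ has a favourable sign. Iterate both inequalities and use $n\le(2m+1)(n-2j)$ and $d\ge1-r$.
\end{proof}

The next lemma provides a supersolution whose constant does not depend on $n$. The series in its proof is a special case of a formula of Dyda \cite{Dy}.

\begin{lemma}\label{super}
For $0<\vep<1$, the function $\psi=d^{m-\vep}$ satisfies
\[
(-\Delta)^m\psi\ge c(m,\vep)\,(d^{-2m}+n^m)\,\psi\quad\text{in }B,\qquad c(m,\vep)>0 .
\]
\end{lemma}

\begin{proof}
Write $(t)_j=t(t+1)\cdots(t+j-1)$. Since $\Delta^mr^{2j+2m}=4^m(j+1)_m(j+n/2)_m\,r^{2j}$, the binomial series gives
\begin{equation}\label{series}
(-\Delta)^m\psi=4^m(1-\vep)_m\sum_{j\ge0}\frac{(\vep)_j}{j!}\,(j+n/2)_m\,r^{2j}.
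\end{equation}
The sum is at least its first term, which is at least $(n/2)^m\psi$. Replacing $n/2$ by $\vep$ shows that the sum is also at least $(\vep)_m\,d^{-m-\vep}$.
\end{proof}

\begin{lemma}\label{mode}
Let $u\in H^m_0(B)$ be radial. Let $Y$ be a spherical harmonic of degree two, and let $\overline{Y^2}$ be the mean of $Y^2$ on the sphere. Then $uY\in H^m_0(B)$, $\langle u,uY\rangle=0$, and
\[
\|uY\|^2\le(1+2m/a)^2\,\overline{Y^2}\,\|u\|^2 .
\]
\end{lemma}

\begin{proof}
By density we may assume $u\in C_0^\infty(B\setminus\{0\})$. Orthogonality is clear. For a spherical harmonic $Y_\ell$ of degree $\ell$,
\[
(-\Delta)^m(r^{-a+i\xi}Y_\ell)=\prod_{j=0}^{m-1}\big(\xi^2+(a+\ell+2j)^2\big)\,r^{-a-2m+i\xi}Y_\ell .
\]
The quotient of the products for $\ell=2$ and $\ell=0$ is largest at $\xi=0$, where it equals $(1+2m/a)^2$. Apply Plancherel's theorem to $r^au$ in the variable $\log r$.
\end{proof}

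\subsection{The Green function}

Boggio's formula \cite[Lemma 2.27]{GGS} gives the Green function of $(-\Delta)^m$ in $B$ with Dirichlet conditions. With respect to our normalized measure, it reads
\[
G(x,y)=\frac{2c_m}{n}\,|x-y|^{2m-n}\int_1^{\sqrt{1+d(x)d(y)/|x-y|^2}}(v^2-1)^{m-1}v^{1-n}\,dv ,
\]
where $c_m>0$ depends only on $m$. The substitution $v^2=1+t/|x-y|^2$ turns this into
\begin{equation}\label{Green}
G(x,y)=\frac{c_m}n\int_0^{d(x)d(y)}\frac{t^{m-1}\,dt}{(|x-y|^2+t)^{n/2}} .
\end{equation}
We write $Gf=\int_BG(\cdot,y)f(y)$. Formula \eqref{Green} shows that
\begin{equation}\label{Gb}
c(n,m)\,d(x)^md(y)^m\le G(x,y)\le C(m)\frac{d(x)^md(y)^m}{|x-y|^n},\qquad G(x,y)\le\frac{C(n,m)}{|x-y|^{2a}} .
\end{equation}
Taking $\vep=0$ in \eqref{series}, we also get
\begin{equation}\label{G1}
G1=\frac{d^m}{4^m\,m!\,(n/2)_m}\le n^{-m}d^m .
\end{equation}

\subsection{A cone of monotone functions}

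Fix an integer $N$ with $2m\le N<n$. Write $x=(x',x'')\in\R^{n-N+1}\times\R^{N-1}$, and define $\theta\in[0,\pi/2]$ by $|x''|=r\sin\theta$. We call a function on $B$ \emph{monotone} if it is nonnegative, depends only on $(r,\theta)$, and is nonincreasing in $\theta$. Let $\K$ be the closed convex cone of monotone functions in $H^m_0(B)$.

\begin{lemma}\label{inv}
If $f$ is bounded and monotone, then $Gf\in\K$.
\end{lemma}

\begin{proof}
Let $h$ be harmonic in $B$, with smooth boundary values that are a nonincreasing function of $\theta$. The function $w=\partial_\theta h$ satisfies
\[
\Delta w-\frac1{r^2}\Big(\frac{n-N}{\cos^2\theta}+\frac{N-2}{\sin^2\theta}\Big)w=0\qquad\text{for }0<r<1,\ 0<\theta<\frac\pi2 .
\]
It vanishes at the origin and for $\theta\in\{0,\pi/2\}$, and it is nonpositive for $r=1$. The maximum principle gives $w\le0$. By approximation, the Poisson integral of any bounded nonincreasing function of $\theta$ is nonincreasing in $\theta$.

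Now fix $r,\rho,t>0$ and let $\omega,\omega'$ be unit vectors. Then $(|r\omega-\rho\omega'|^2+t)^{-n/2}$ is a positive multiple of the Poisson kernel $|\varrho\omega-\omega'|^{-n}$, where $\varrho\in(0,1)$ solves
\[
\varrho+\varrho^{-1}=\frac{r^2+\rho^2+t}{r\rho}.
\]
The range of $t$ in \eqref{Green} depends only on $r$ and $\rho$. Hence $Gf$ is monotone.
\end{proof}

We regard $u\in\K$ as a function of $z=(|x'|,x'')\in\R^N$, extended by zero for $|z|>1$. In these variables $|z|=r$,
\[
\Delta=\Delta_z+\frac{n-N}{z_1}\,\partial_{z_1},
\]
and the measure is $c_{n,N}\,z_1^{n-N}dz$, with $C^{-n}\le c_{n,N}\le C^n$ for some $C=C(N)$. Let $D(r,\rho)\subset\R^N$ be the ball of centre $re_1$ and radius $\rho$. Put
\[
\tau=\begin{cases}N-2m&\text{if }N>2m,\\ \vep&\text{if }N=2m,\end{cases}\qquad s=\frac{2N}\tau ,
\]
where $\vep\in(0,1)$ is a small number to be fixed later.

\begin{lemma}\label{Sob}
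There is $C=C(m,N,\tau)$ such that, for $u\in\K$ and $0<r\le1$,
\begin{equation}\label{Sobeq}
\Big(\int_{D(r,r/2)}u^s\,dz\Big)^{2/s}\le C^n\,r^{\tau-2a}\|u\|^2 .
\end{equation}
For every $r_0>0$ and $p<s$, bounded subsets of $\K$ are relatively compact in $L^p(B\setminus B_{r_0})$.
\end{lemma}

\begin{proof}
On $D(r,r/2)$ both $z_1$ and $|z|$ lie between $r/2$ and $2r$. So Lemma \ref{Hardy} gives
\[
r^{2j-N}\int_{D(r,r/2)}|D_z^ju|^2\,dz\le C^nr^{-2a}\|u\|^2,\qquad 0\le j\le m .
\]
Sobolev's inequality in $\R^N$ then gives \eqref{Sobeq}.

By monotonicity, the integral of $u^s$ over $B\setminus B_{r_0}$ is at most a constant times the integral over the part where $\theta\le1/4$. That part is covered by finitely many balls $D(r,r/2)$. Hence bounded subsets of $\K$ are bounded in $L^s(B\setminus B_{r_0})$. Compactness follows from Rellich's theorem and interpolation.
\end{proof}

\section{A truncated problem}

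We treat four settings at once. In each of them we specify the integer $N$, an annulus $A$, and a potential $V$. Put $K=24m$.

\begin{itemize}
\item[(S1)] Here $q=\crit+r^\alpha$, $n$ is large, $0<\alpha\le n$, and $3m<N<6m$. We take
\[
A=\{x\in B: r^\alpha\ge K/n\},\qquad V=n\,r^{-2m}.
\]
\item[(S2)] Here $q=\crit+r^\alpha$, $n$ is large, $0<\alpha\le\alpha_1$, and $2m<N\le2m+k$. We take
\[
A=\{x\in B:K/n\le r^\alpha\le n^{-1/2}\},\qquad V=n\,r^{-2m}.
\]
\item[(S3)] This is (S1) with $\alpha\ge n$ instead, and with
\[
V=c_0\,(d^{-2m}+n^m).
\]
\item[(S4)] Here $n$, $q_0$, $b$ are fixed, $\alpha$ is large, and $N\ge2m$ satisfies \eqref{window}. We take $A=\{x\in B:r^\alpha\ge1/2\}$ and $V$ as in (S3).
\end{itemize}

In (S4) an admissible $N$ exists: take $N=2m$ if $\gamma<m$, and $N=\lfloor m+\gamma\rfloor+1$ otherwise. Since $q_1>\crit$, we have $\gamma<a$, so $N<n$. In (S3) we have $\gamma<2m$ and $\gamma\to2m$ as $n\to\infty$. Therefore $N-m-\gamma\ge1$ and $2m+2\gamma-N\ge1/2$.

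In all four settings
\[
q_A:=\sup_Aq<s ,
\]
provided $\vep$ is small when $N=2m$. By Lemmas \ref{Hardy} and \ref{super}, we can choose $c_0=c_0(m,\vep)\in(0,1/2)$ so small that
\begin{equation}\label{V}
\int_BVw^2\le\frac12\|w\|^2\qquad\text{for all }w\in H^m_0(B)
\end{equation}
in all settings, and so that in (S3) and (S4)
\begin{equation}\label{V2}
(-\Delta)^m\psi\ge2V\psi\ \text{ in }B,\qquad V\le\tfrac12n^m\ \text{ in }B_{1/2}.
\end{equation}

\emph{Unless stated otherwise, the constants $C,c>0$ do not depend on $\alpha$, and in {\rm(S1)--(S3)} they do not depend on $n$.}

\subsection{A ground state in the cone}

For $t\ge0$ define
\[
f(x,t)=\begin{cases}t^{q(x)-1}&\text{if }x\in A,\\ \min\{t^{q(x)-1},V(x)t\}&\text{if }x\notin A,\end{cases}
\qquad F(x,t)=\int_0^tf(x,t')\,dt' .
\]
By Lemma \ref{Sob} and \eqref{V}, the functional
\[
I(w)=\frac12\|w\|^2-\int_BF(x,w)
\]
is finite on $\K$. Let $\K^*$ be the set of $w\in\K$ that do not vanish almost everywhere in $A$. For $w\in\K^*$, the function $t^{-1}\frac d{dt}I(tw)$ is strictly decreasing, positive for small $t$, and negative for large $t$. So $t\mapsto I(tw)$ has a unique maximum point $t(w)>0$, which varies continuously along segments in $\K^*$. Set
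\[
\mathfrak c=\inf_{w\in\K^*}\max_{t>0}I(tw).
\]

\begin{proposition}\label{ground}
There is $u\in\K^*$ with $t(u)=1$ and $I(u)=\mathfrak c$. With $g=f(x,u)$, it satisfies $u=Gg>0$ in $B$, and
\begin{equation}\label{neh}
\|u\|^2=\int_Bgu\le2\int_Au^q,\qquad\|u\|^2\le\frac{2n}m\,\mathfrak c .
\end{equation}
Moreover, $u$ is continuous on $\overline B\setminus\{0\}$, and $r^au\to0$ as $x\to0$. In {\rm(S3)} and {\rm(S4)}, $u$ is bounded.
\end{proposition}

\begin{proof}
Suppose $t(w)=1$. Then $\|w\|^2=\int_Bf(x,w)w$, and \eqref{V} gives $\|w\|^2\le2\int_Aw^q$. We have $q_0F\le ft$ on $A$, and $2F\le ft\le Vt^2$ off $A$. Hence
\[
I(w)\ge\Big(\frac12-\frac1{q_0}\Big)\Big(\|w\|^2-\int_BVw^2\Big)\ge\frac m{2n}\|w\|^2 .
\]
So a minimizing sequence $w_j$ with $t(w_j)=1$ is bounded. By Lemma \ref{Sob}, $\int_Aw_j^q$ stays away from zero, and a subsequence converges weakly and almost everywhere to some $u\in\K^*$. Write
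\[
I(w)=\frac12\Big(\|w\|^2-\int_{B\setminus A}Vw^2\Big)+\int_{B\setminus A}\Big(\frac12Vw^2-F(x,w)\Big)-\int_A\frac{w^q}q .
\]
The first term is a positive quadratic form, the second has a nonnegative integrand, and the third is weakly continuous on $\K$. Thus $I(tu)\le\liminf I(tw_j)\le\mathfrak c$ for every $t>0$. After multiplying $u$ by $t(u)$, we get $I(u)=\mathfrak c$ and \eqref{neh}.

We next show that $u=Gg$. The function $g$ is monotone, so $v_j=G\min\{g,j\}$ lies in $\K$ by Lemma \ref{inv}. Lemma \ref{Sob} and \eqref{V} give $\|v_j\|^2\le\int_Bgv_j\le C\|v_j\|$, with $C$ independent of $j$. Hence $v=Gg\in\K^*$, and $\langle v,w\rangle=\int_Bgw$ for all $w\in\K\cup C_0^\infty(B)$.

Put $u_\lambda=(1-\lambda)u+\lambda v\in\K^*$ for $0\le\lambda\le1$. The derivative $\partial_\lambda I(tu_\lambda)$ is continuous in $(t,\lambda)$ and equals $-\|u-v\|^2$ at $(1,0)$. Also $t(u_\lambda)\to1$ as $\lambda\to0$. If $u\ne v$, then for small $\lambda>0$
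\[
\max_{t>0}I(tu_\lambda)<I\big(t(u_\lambda)u\big)\le\mathfrak c ,
\]
which is impossible. So $u=v>0$.

Near the segment $\{re_1:0<r\le1\}$, the function $u$ solves an elliptic Dirichlet problem in the $N$ variables $z$. Its right side is at most $C(1+u^{q_A-1})$, and this growth is subcritical because $q_A<s$. The usual bootstrap with the $L^p$ estimates of \cite{ADN} shows that $u$ is locally bounded near the segment. By monotonicity, $u$ is locally bounded on $\overline B\setminus\{0\}$, and hence continuous there.

Near the origin $g\le Vu$. In (S3) and (S4), $V$ is bounded there, so $u$ is bounded. In (S1) and (S2), interior estimates for linear equations give
\[
r^{2a}u(x)^2\le C(n)\int_{B_{2r}}|y|^{-2m}u^2 ,
\]
and the right side tends to zero by Lemma \ref{Hardy}.
\end{proof}

From now on $u$ denotes this function, and
\[
E=\|u\|^2,\qquad\bar u(r)=\max_{|x|=r}u=u(re_1),\qquad\M=\max_{0<r\le1}r^a\bar u(r).
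\]
We bound $E$ by test functions as follows. Suppose that $\phi\in\K$ equals $1$ on a subset of $A$ of measure $\nu$ on which $q\ge2+h$, and that $\|\phi\|^2\le\Lambda\nu$ with $\Lambda\ge1$. Then $I(t\phi)<0$ for $t\ge(q_1\Lambda)^{1/h}$. So \eqref{neh} gives
\begin{equation}\label{test}
E\le2n\,\Lambda\nu\,(q_1\Lambda)^{2/h}.
\end{equation}

\subsection{Estimates that are uniform in the dimension}

\begin{lemma}\label{local}
Let $0<r<1$ and $0<\rho\le r/(4n)$. Suppose that $u\le L\bar u(r)$ and $g\le\rho^{-2m}u$ in $D(r,\rho)$. Then $u\ge\bar u(r)/2$ in $D(r,c\rho)$, where $c=c(m,N,L)>0$.
\end{lemma}

\begin{proof}
Substitute $z=re_1+\rho\zeta$ with $|\zeta|<1$. Then $\rho^{2m}\Delta^m$ becomes
\[
\Big(\Delta_\zeta+\frac{\rho(n-N)}{r+\rho\zeta_1}\,\partial_{\zeta_1}\Big)^m .
\]
Its coefficients and their derivatives are bounded independently of $n$, $r$ and $\rho$. The boundary, if it meets the ball, is part of a sphere of radius $1/\rho\ge1$. The local $L^p$ estimates of \cite{ADN} therefore give $|\nabla_\zeta u|\le CL\bar u(r)$ for $|\zeta|\le1/2$. The claim follows.
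\end{proof}

\begin{lemma}\label{sup}
If $W\ge1$ and $g\le Wr^{-2m}u$ in $B$, then $\M^2\le C^nE\,W^{\tau/(2m)}$.
\end{lemma}

\begin{proof}
Choose $r$ with $r^a\bar u(r)=\M$, and put $\rho=r/(4nW^{1/(2m)})$. Lemma \ref{local} applies with $L=2$. Together with \eqref{Sobeq} it gives $\bar u(r)^2\rho^\tau\le C^nr^{\tau-2a}E$, which is the claim.
\end{proof}

\section{Removing the truncation}

This section is devoted to the following statement.

\begin{proposition}\label{main}
In each of the settings {\rm(S1)--(S4)},
\begin{equation}\label{goal}
u^{q-2}\le V/2\qquad\text{in }B\setminus A .
\end{equation}
The function $u$ belongs to $C^{2m}(\overline B)$ and solves \eqref{Q}.
\end{proposition}

Inequality \eqref{goal} gives $g=u^{q-1}$. If $u$ is also bounded, the $L^p$ and Schauder estimates give the second assertion. So it suffices to prove \eqref{goal}, and to prove boundedness in (S1) and (S2).

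\subsection{The range $\alpha\le n$: Proof of Proposition \ref{main} in (S1) and (S2)}

Put $\ell=(\log n)/\alpha$. Let $\eta\in(0,1/28)$ be a constant to be chosen before $n$. All terms $o(1)$ below are uniform in $\alpha$ as $n\to\infty$.

\smallskip\noindent\textbf{Step 1: the energy.}
Define $r_1$ by $r_1^\alpha=h:=4m/(\eta n)$. Since $\alpha\le n$, the shell $r_1\le r\le(1+1/n)r_1$ lies in $A$ for large $n$. Let $\phi$ be a fixed bump function of $n(r/r_1-1)$, supported in this shell. Then \eqref{test} applies with $\nu$ comparable to $r_1^n$ and $\Lambda=C(n/r_1)^{2m}$. It gives
\[
E\le C^n\,n^{\eta n}\,r_1^{2a-\eta n}.
\]
Since $\log r_1=-(1+o(1))\ell$, we get
\begin{equation}\label{E1}
\log E\le(\eta+o(1))\,n\log n-(1-\eta+o(1))\,n\ell .
\end{equation}

\smallskip\noindent\textbf{Step 2: a pointwise bound.}
We have $u\le\M r^{-a}$ and $a(q-2)=2m+ar^\alpha$. Hence
\begin{equation}\label{pot}
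r^{2m}u^{q-2}\le\M^{q-2}\exp\Big(ar^\alpha\log\frac1r\Big).
\end{equation}
As $r^\alpha\log(1/r)\le1/\alpha$, Lemma \ref{sup} applies with $W=n\,e^{n/\alpha}\max\{1,\M\}^{q_A-2}$. For large $n$ we have $(q_A-2)\tau/(2m)\le2-1/(4m)$ in both settings. Therefore
\[
\M^2\le X\max\{1,\M\}^{2-1/(4m)},\qquad X=C^ne^{Cn/\alpha}E ,
\]
and so $\M\le\max\{X^{1/2},X^{4m}\}$. By \eqref{E1}, for large $n$,
\[
\log X\le2\eta n\log n-(1-2\eta)n\ell .
\]
Considering the cases $X\le1$ and $X>1$ separately, we obtain
\begin{equation}\label{M1}
\log\M\le8m\eta\,n\log n-\Big(\frac12-\eta\Big)n\ell .
\end{equation}

\smallskip\noindent\textbf{Step 3: proof of \eqref{goal}.}
Suppose first that $\sigma:=nr^\alpha<K$. Then $4m+\sigma\le n(q-2)\le29m$, and
\[
ar^\alpha\log\frac1r\le\frac\sigma2\Big(\ell-\frac{\log\sigma}\alpha\Big)\le\frac{\sigma\ell}2+\frac1\alpha .
\]
When we insert \eqref{M1} into \eqref{pot}, the two terms $\sigma\ell/2$ cancel. What remains is
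\[
\log(r^{2m}u^{q-2})\le232m^2\eta\log n-(2m-28m\eta)\,\ell+\frac1\alpha .
\]
Choose $\eta\le1/(464m^2)$. For large $n$ the last two terms have a negative sum. Hence $u^{q-2}\le\sqrt n\,r^{-2m}\le V/2$.

In (S2) we must also consider the points with $r^\alpha>n^{-1/2}$. There $r^{-a}\le e^{n\ell/4}$, and \eqref{M1} gives
\[
\log u\le\Big(8m\eta-\frac{1/4-\eta}{\alpha}\Big)n\log n .
\]
This is negative if we also require $\eta\le1/(64m\alpha_1)$. So $u^{q-2}\le1\le V/2$ at these points.

\smallskip\noindent\textbf{Step 4: boundedness.}
In this step $n$ and $\alpha$ are fixed. Since $r^au\to0$, we have $u^{q-2}=o(r^{-2m})$ at the origin. For $0<\beta\le a$,
\[
\int_{\R^n}|x-y|^{-2a}|y|^{-2m-\beta}\,dy=C_\beta|x|^{-\beta}.
\]
Fix such a $\beta$ and put $Tw=G(1_{B_\rho}u^{q-2}w)$. By \eqref{Gb}, for small $\rho$ we have both $T(r^{-a})\le\frac12r^{-a}$ and $T(r^{-\beta})\le\frac12r^{-\beta}$. The function $g$ is bounded outside $B_\rho$, so $u\le Cr^{-\beta}+Tu$. Iterating $j$ times gives
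\[
u\le2Cr^{-\beta}+2^{-j}\M r^{-a}.
\]
Thus $u\le2Cr^{-\beta}$. As $\beta$ is arbitrarily small, $g\in L^p(B)$ for all $p<\infty$, and $u$ is bounded.\qed

\subsection{Large $\alpha$: Proof of Proposition \ref{main} in (S3) and (S4)}

Here $A=\{r_0\le r<1\}$, where $r_0\ge3/4$ and
\begin{equation}\label{d0}
\frac c\alpha\le d_0:=1-r_0^2\le\frac{2\log n}\alpha .
\end{equation}
We write $X\lesssim X'$ to mean $X\le C_\vep^n\,\alpha^{C\vep}X'$, where $C$ is independent of $\vep$. In particular, powers of $\log\alpha$ are absorbed by this notation. We choose $\vep$ in Step 5, and then take $n$ large in (S3) and $\alpha$ large in (S4).

\smallskip\noindent\textbf{Step 1: the energy.}
Put $\delta=1/(\alpha\log\alpha)$, so that $n\delta\le1$. Let
\[
\phi=\phi_1\Big(\frac{1-r}\delta\Big)\phi_2\Big(\frac\theta\delta\Big)\in\K .
\]
Here $\phi_1$ is a fixed bump function supported in $(1,2)$, and $\phi_2$ is a fixed nonincreasing cutoff equal to $1$ near $0$. The support of $\phi$ lies in $A$, and on it $q\ge q_1-2b/\log\alpha$ and $|\nabla^m\phi|\le C\delta^{-m}$. So \eqref{test} applies with $\nu\le C^n\delta^N$, $\Lambda=C\delta^{-2m}$ and $h=q_1-2-2b/\log\alpha$. It gives
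\begin{equation}\label{E2}
E\lesssim\alpha^{2\gamma+2m-N}.
\end{equation}

\smallskip\noindent\textbf{Step 2: the height.}
Off $A$ we have $g/u\le V\le C\alpha^{2m}$. On $A$ we have $u\le C^n\M$. So Lemma \ref{sup} applies with $W=C^n\max\{\alpha,\M^{1/\gamma}\}^{2m}$. If $\M\ge\alpha^\gamma$, then Lemma \ref{sup} and \eqref{E2} give
\[
\M^{2-\tau/\gamma}\lesssim\alpha^{2\gamma-\tau}.
\]
By \eqref{window}, $2\gamma-\tau$ is bounded below by a positive constant. Hence in any case $\M\lesssim\alpha^\gamma$, and so
\begin{equation}\label{M2}
u\lesssim\alpha^\gamma\qquad\text{for }r\ge1/4 .
\end{equation}

\smallskip\noindent\textbf{Step 3: an integral bound.}
Since $g$ is bounded, $u\in W^{2m,p}(B)$ for all $p<\infty$. Thus $|D^ju|=O(d^{m-j})$ for $j\le m$, and $D^ju$ is bounded for $j<2m$. We may therefore integrate by parts against $\psi=d^{m-\vep}$, the boundary terms being $O(d^{1-\vep})$. This gives $\int_Bu\,(-\Delta)^m\psi=\int_Bg\psi$.

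Let $\Sigma=\{g>Vu\}$, which is a subset of $A$. By \eqref{V2},
\[
\int_Bg\psi\le\int_BVu\psi+\int_\Sigma g\psi\le\frac12\int_Bg\psi+\int_\Sigma g\psi .
\]
On $\Sigma$ we have $u^{q-2}>c_0d_0^{-2m}\ge1$. Hence
\begin{equation}\label{Sigma}
u\ge(c_0d_0^{-2m})^{1/(q_1-2)}\gtrsim\alpha^\gamma\qquad\text{on }\Sigma .
\end{equation}
Also $\psi\lesssim\alpha^{-m}$ on $A$. So \eqref{neh} gives $\int_\Sigma g\psi\lesssim\alpha^{-m-\gamma}E$. By Lemma \ref{super} and \eqref{E2}, we conclude that
\begin{equation}\label{L1}
\int_Bu\,d^{-m}+\int_Bg\,d^m\lesssim\alpha^{\gamma+m-N}.
\end{equation}

\smallskip\noindent\textbf{Step 4: decay away from the boundary.}
We claim that
\begin{equation}\label{decay}
u\lesssim\alpha^{\gamma+m-N}d^{m-N}\qquad\text{in }B\setminus A .
\end{equation}
Put $\varpi(r)=r^n(r_0-r)^Nd^{-m}$. Let $r\in(0,r_0)$ maximize $\varpi\bar u$, and let $\rho=\min\{r,r_0-r\}/(4n)$. On $D(r,\rho)$ the weight $\varpi$ varies by a bounded factor, and $g\le Vu\le\rho^{-2m}u$. By Lemma \ref{local}, $u\ge\bar u(r)/2$ on a subset of $B$ of measure at least $C^{-n}r^n(r_0-r)^N$, on which $d$ is comparable to $1-r^2$. Thus \eqref{L1} gives
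\[
\max\varpi\bar u\lesssim\alpha^{\gamma+m-N}.
\]
If $d\ge2d_0$, then $r_0-r\ge d/4$. This proves \eqref{decay} where $r\ge1/4$ and $d\ge2d_0$. Where $d\le2d_0$, it follows from \eqref{M2} and \eqref{d0}.

Finally, for $r\le1/4$, we split the integral $u=Gg$ at $|y|=1/2$. By \eqref{Gb}, \eqref{G1} and \eqref{V2},
\[
u(x)\le C^n\int_Bg\,d^m+\frac12\sup_{B_{1/2}}u .
\]
Combining this with \eqref{L1} and the bound already proved for $1/4\le r\le1/2$, we get $\sup_{B_{1/2}}u\lesssim\alpha^{\gamma+m-N}$. This proves \eqref{decay}.

\smallskip\noindent\textbf{Step 5: proof of \eqref{goal}.}
In (S3) put $\kappa=1$. In (S4) put
\[
\beta=\frac{2m}{q_0+b/2-2}>\gamma,\qquad\kappa=\min\{N-m-\gamma,\ \beta-\gamma\}.
\]
In both cases $0<\kappa\le N-m-\gamma$. Off $A$ we have $\alpha d\ge c$, so \eqref{decay} gives $u\lesssim\alpha^{-\kappa}d^{-\gamma-\kappa}$. We now fix $\vep$ so small that the factor $\alpha^{C\vep}$ in this estimate is at most $\alpha^{\kappa/2}$. Then
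\begin{equation}\label{final}
u\le C^n\alpha^{-\kappa/2}d^{-\gamma-\kappa}\qquad\text{in }B\setminus A .
\end{equation}

In (S3) we have $q-2\le29m/n$ off $A$. Hence, for large $n$,
\[
u^{q-2}\le Cd^{-1}\le\frac{c_0}2(d^{-2m}+n^m).
\]
In (S4) we have $q_0-2\le q-2\le2m/\beta$ off $A$. Hence, for large $\alpha$,
\[
u^{q-2}\le(C\alpha^{-\kappa/2})^{q_0-2}d^{-2m}\le V/2 .
\]
This proves \eqref{goal} in both settings.\qed

\section{Symmetry breaking}

\subsection{Nonradial solutions in high dimensions: Proof of Theorems \ref{T1} and \ref{T2}}

We first show that $u$ is not radial in (S1)--(S3). Suppose that it is. The function
\[
Y=\frac{N-1}n-\sin^2\theta
\]
is a spherical harmonic of degree two. It is decreasing in $\theta$, and $|Y|\le1$. So $u_\lambda=u(1+\lambda Y)$ lies in $\K^*$ for $0\le\lambda<1$.

By \eqref{goal}, the truncation is inactive on $tu_\lambda$ when $(t,\lambda)$ is close to $(1,0)$. Hence, for such $(t,\lambda)$,
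\[
J(t,\lambda):=I(tu_\lambda)=\frac{t^2}2\big(E+\lambda^2\|uY\|^2\big)-\int_B\frac{t^qu^q(1+\lambda Y)^q}q .
\]
Since $Y$ has mean zero, $\partial_\lambda J(t,0)=0$. On $A$ we have $q-2\ge K/n$. By \eqref{neh},
\[
\int_B(q-1)u^q\ge\Big(1+\frac K{2n}\Big)E=\Big(1+\frac{12m}n\Big)E .
\]
On the other hand, $(1+2m/a)^2=1+(8+o(1))m/n$. Lemma \ref{mode} now gives, for large $n$,
\[
\partial_\lambda^2J(1,0)=\|uY\|^2-\overline{Y^2}\int_B(q-1)u^q<0 .
\]
Therefore $J(t,\lambda)<J(t,0)\le\mathfrak c$ for $t$ near $1$ and small $\lambda>0$. Since $t(u_\lambda)\to1$, this contradicts the definition of $\mathfrak c$.

It remains to see that different values of $N$ give non-congruent solutions. Both $u$ and $Y$ are nonincreasing in $\theta$, the latter strictly, and $u$ is not radial. So Chebyshev's integral inequality gives $\int_Br^2uY>0$. It follows that the matrix $\big(\int_Bu\,x_ix_j\big)_{i,j}$ has exactly two eigenvalues, and that the smaller one has multiplicity $N-1$. This multiplicity is invariant under congruence.

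Settings (S1) and (S3) together cover every $\alpha>0$, and each allows $3m-1$ values of $N$. This proves Theorem \ref{T1}. Setting (S2) allows $k$ values of $N$, which proves Theorem \ref{T2}.\qed

\subsection{No radial solution for large $\alpha$: Proof of Theorem \ref{T3}}

Here the constants depend only on $n,m,q_0,b$. Let $u$ be any radial solution of \eqref{Q}, and put
\[
g=u^{q-1},\qquad\mu=\int_Bg\,d^m>0 .
\]
By \eqref{Gb},
\begin{equation}\label{low}
u\ge c\mu\,d^m .
\end{equation}
If $\mu$ is large, inserting \eqref{low} into the definition of $\mu$ gives $\mu\ge c\mu^{q_0-1}$. Hence $\mu\le C$.

We claim that the mean of $G(x,y)$ over the sphere $|y|=\rho$ is at most $C(1-\rho^2)^mr^{-2a}$. For $\rho\le3/4$ this follows from \eqref{Gb}, because $|x-y|^{-2a}$ is superharmonic. For $\rho\ge3/4$, the mean of $(|x-y|^2+t)^{-n/2}$ is at most $C((r-\rho)^2+t)^{-1/2}$. Since
\[
(r-\rho)^2+d(x)d(y)=(1-r\rho)^2\ge\frac{d(x)^2}4,
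\]
formula \eqref{Green} then bounds the mean of $G$ by $Cd(x)^{m-1}d(y)^m$. This proves the claim. As $g$ is radial, we obtain
\begin{equation}\label{up}
u\le C\mu\,r^{-2a}.
\end{equation}
In particular $g\le C$ for $r\ge1/4$. By \eqref{Gb} and \eqref{G1}, it follows that $u\le Cd^m$ for $r\ge1/2$. So there is $r_1<1$, independent of $\alpha$, such that $u\le1$ for $r\ge r_1$.

The Pohozaev identity of Pucci and Serrin \cite{PS} states that
\[
\frac1{2|B|}\int_{\partial B}|\nabla^mu|^2\,d\sigma=\int_B\Big(\frac nq-a\Big)u^q+\int_B\frac{b\alpha r^\alpha}q\Big(\log u-\frac1q\Big)u^q .
\]
By \eqref{low}, the left side is at least $c\mu^2$. The first integral on the right is nonpositive because $q\ge n/a$. The second integrand is nonpositive for $r\ge r_1$. Using $\log u\le u$ and \eqref{up}, we get for $\alpha>4a$
\[
c\mu^2\le C\alpha\int_{B_{r_1}}r^\alpha g\,u^2\le C\alpha\,r_1^{\alpha-4a}\mu^3 .
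\]
Since $\mu\le C$, this is impossible for large $\alpha$.\qed

\subsection{Solutions in all dimensions: Proof of Theorem \ref{T4}}

Proposition \ref{main} in setting (S4) gives a solution $u_\alpha$ of \eqref{Q} for every large $\alpha$. It is not radial, by Theorem \ref{T3}. By \eqref{final} and \eqref{d0}, it tends to zero locally uniformly in $B$.

The set $\Sigma=\{g>Vu_\alpha\}$ is not empty, since otherwise \eqref{V} and \eqref{neh} would force $u_\alpha=0$. So the first inequality in \eqref{Sigma}, together with \eqref{d0}, gives $\max u_\alpha\ge c\alpha^\gamma$. This completes the proof.\qed

\end{document}
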